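\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{hypo}{Hypothesis}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Dihedral blocks with two simple modules]{A short computation of the universal deformation rings for dihedral blocks with two simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $2$, and let $B$ be a block of a group algebra $kG$ with dihedral defect groups and two simple modules. Bleher, Llosent and Schaefer classified the $B$-modules with stable endomorphism ring $k$ and computed their universal deformation rings. We give a short proof of their theorem. The classification follows from a single non-crossing condition on strings and bands. Tilting over the Witt vectors then leaves three modules to deform, and their rings are read off from one central element. The same element shows that Erdmann's parameter $c$ is zero, a result due to Eisele.
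\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of positive characteristic, its ring of Witt vectors $W$, and a finite group $G$. Bleher and Chinburg \cite{bc} proved that a finitely generated $kG$-module $V$ with stable endomorphism ring $k$ has a universal deformation ring $R(G,V)$. Having computed these rings for cyclic blocks, they asked how far the defect group controls them in general.

\begin{question}\label{qu}
If such a module $V$ belongs to a block with defect group $D$, must $R(G,V)$ be a subquotient ring of $WD$?
\end{question}

A block with dihedral defect groups has one, two or three simple modules. Bleher studied the first and last cases in \cite{diloc,3sim}. The case of two simple modules was treated by Bleher, Llosent and Schaefer \cite{bls}, building on the computation for $S_4$ in \cite{blello}. Erdmann's description of these blocks \cite{erd} involves a parameter $c\in\{0,1\}$, and \cite{bls} allows both values. Eisele \cite{eisele} later showed that $c=1$ does not occur. Bleher \cite{gendec} used generalized decomposition numbers to correct, for non-principal blocks, a character formula on which \cite{bls} relies. Modules whose full endomorphism ring is $k$ are treated for all infinite tame blocks in \cite{tame}.

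We give a short proof of the main theorem of \cite{bls}, in the following form. Here $\Omega$ is the syzygy functor.

\begin{thm}\label{main}
Let $k$ have characteristic $2$, and let $B$ be a block of $kG$ with a dihedral defect group $D$ of order $2^d\ge 8$ and exactly two simple modules up to isomorphism. Then $c=0$. Let $V$ be a finitely generated $B$-module with $\underline{\End}_{kG}(V)\cong k$, let $V_0$ be its non-projective indecomposable summand, and let $\mathfrak C$ be the stable Auslander--Reiten component of $V_0$. Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $V_0$ is not $\Omega$-periodic, all modules in $\mathfrak C$ have stable endomorphism ring $k$, and $R(G,V)\cong W[\Z/2]$.
\item[(ii)] $V_0$ is not $\Omega$-periodic, a module in $\mathfrak C$ has stable endomorphism ring $k$ exactly when it lies in the $\Omega$-orbit of $V_0$, and
\[R(G,V)\cong W[[t]]/(t\,p_d(t),\,2\,p_d(t)).\]
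Here $p_d(t)\in W[t]$, defined in \eqref{pd}, is monic of degree $2^{d-2}-1$ and congruent to a power of $t$ modulo $2$.
\item[(iii)] $V_0$ has $\Omega$-period $3$, a module in $\mathfrak C$ has stable endomorphism ring $k$ exactly when it lies at the boundary of $\mathfrak C$, and $R(G,V)\cong k$.
\end{enumerate}
All three cases occur for every $B$. The ring in $(ii)$ is not a complete intersection. In each case $R(G,V)$ is a subquotient ring of $WD$, so Question $\ref{qu}$ has a positive answer for $B$.
\end{thm}

This contains all of \cite[Thm.~1.3]{bls}. That theorem has a fourth case, which occurs exactly when $c=1$ and is therefore empty. In case (i) it identifies the ring only for principal blocks, and otherwise embeds it in $W[\Z/2]$.

Our proof has two parts. First, a module with stable endomorphism ring $k$ has very few maps to itself and to its syzygy. This forces two lexicographic orders on its peaks and deeps to be opposite, and an extremal argument then gives the classification. Second, we replace the block over $W$ by derived equivalent orders. Only two simple modules and one uniserial module remain to be deformed, and their rings come from the quotients of the order by two idempotents. We do not need the Gorenstein--Walter theorem, the Green correspondence, inductive constructions of lifts, or a search through the Auslander--Reiten components. We use no result of \cite{bls}, \cite{blello} or \cite{eisele}.

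Several ideas are borrowed. The invariance of deformation rings under stable equivalences of Morita type, and the use of a central element attached to a rotation in $D$, are Bleher's \cite{3sim,gendec}. Carrying characters and a symmetrizing form through a lifted derived equivalence is Eisele's method \cite{eisele}; see also \cite{zim}. The tilting complex in Section \ref{s:udr} is a mutation of the kind studied by Okuyama and Kauer \cite{oku,kauer}. Lexicographic orders on strings go back to Gelfand and Ponomarev \cite{gp}. Our non-crossing condition is an analogue, for the stable category, of the one used by Adachi, Aihara and Chan \cite{aac} for two-term tilting complexes.

Section \ref{s:prelim} treats deformations over orders, and Section \ref{s:blocks} recalls the results of Erdmann and Brauer. Section \ref{s:orders} computes the two idempotent quotients and proves $c=0$. Section \ref{s:stable} contains the classification, and Section \ref{s:udr} completes the proof of Theorem \ref{main}. Section \ref{s:background} verifies two standard facts about strings and bands in the form we use.

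\section{Preliminaries}\label{s:prelim}

From now on $k$ has characteristic $2$, and modules are finitely generated left modules. An \emph{order} is a $W$-algebra $A$ that is free of finite rank over $W$. A bar denotes reduction modulo $2$.

Let $V$ be an $\bar A$-module and let $R$ be a complete local commutative Noetherian $W$-algebra with residue field $k$. A \emph{lift} of $V$ over $R$ is an $R$-free module $M$ for $RA=R\otimes_WA$, together with an isomorphism $k\otimes_RM\cong V$. Let $\Def_A(V,R)$ be the set of isomorphism classes of lifts. If the functor $\Def_A(V,-)$ is representable, we write $R(A,V)$ for the representing ring. When $A$ is a block of $WG$, this is $R(G,V)$.

We use two theorems of Rickard.
\begin{enumerate}
\item[(D1)] Every tilting complex $\bar T$ over $\bar A$ lifts to a tilting complex $T$ over $A$, and $\End(T)$ is an order with reduction $\End(\bar T)$ \cite[Thm.~3.3]{ricklift}.
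\item[(D2)] A derived equivalence between symmetric orders $A$ and $A'$, given by a two-sided tilting complex, induces a stable equivalence of Morita type over $W$; see \cite{rickder} and \cite[Prop.~6.3.8]{kz}. That is, there are bimodules $X$ and $X'$, projective on each side, such that $X'\otimes_{A'}X\cong A$ and $X\otimes_AX'\cong A'$ up to projective bimodule summands. The equivalence $\Phi=\bar X\otimes_{\bar A}-$ of stable module categories is the one induced by the derived equivalence modulo $2$.
\end{enumerate}
All our derived equivalences are of this kind. The next result is \cite[Lemma 2.2.2]{3sim} for orders in place of blocks.

\begin{prop}\label{invariance}
Let $A$ be a symmetric order. Up to isomorphism, $\Def_A(V,-)$ is unchanged by adding a projective summand to $V$. In the situation of $(D2)$ we have $\Def_A(V,-)\cong\Def_{A'}(\Phi V,-)$.
\end{prop}

\begin{proof}
A projective $\bar A$-module $P$ has a unique lift $P_R$. We claim that $M\mapsto M\oplus P_R$ is a bijection on classes of lifts. It is injective, because the component $M\to M'$ of an isomorphism of lifts $M\oplus P_R\to M'\oplus P_R$ is again an isomorphism of lifts. Let $N$ be a lift of $V\oplus P$. The inclusion and the projection of $P$ lift to maps $P_R\to N\to P_R$, the second because $\Hom_{RA}(N,RA)\cong\Hom_R(N,R)$. Their composite is invertible. So $N\cong M\oplus P_R$, where the kernel $M$ of the second map lifts $V$.

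Tensoring with $X$, then $X'$, then $X$ gives three natural maps of deformation functors. By the claim, the composite of any two consecutive maps is bijective. Hence the first map is bijective.
\end{proof}

The shift of the derived category induces $\Omega^{-1}$, so $\Omega$ also preserves deformation functors.

\section{Dihedral blocks with two simple modules}\label{s:blocks}

\begin{hypo}
The block $B$ and its defect group $D$ are as in Theorem \ref{main}, and $r=2^{d-2}$. We write $\hat B$ for the block of $WG$ that lifts $B$, and $K$ for an algebraic closure of the fraction field of $W$.
\end{hypo}

\subsection{Basic algebras}

Consider the quiver with vertices $0,1$ and arrows $\alpha\colon0\to0$, $\beta\colon0\to1$, $\gamma\colon1\to0$ and $\eta\colon1\to1$. Paths are composed from right to left. Put $z=\gamma\beta$. For $c\in\{0,1\}$ let $\Lambda_c$ be the symmetric algebra defined by
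\[\eta\beta=\gamma\eta=\beta\gamma=0,\qquad \alpha z=z\alpha,\qquad \alpha^2=c\,\alpha z,\qquad \eta^r=\beta\alpha\gamma.\]
Its idempotent pieces have the following bases:
\begin{equation}\label{bases}
\begin{aligned}
e_0\Lambda_ce_0&:\ e_0,\alpha,z,\alpha z, & e_0\Lambda_ce_1&:\ \gamma,\alpha\gamma,\\
e_1\Lambda_ce_0&:\ \beta,\beta\alpha, & e_1\Lambda_ce_1&:\ e_1,\eta,\dots,\eta^r.
\end{aligned}
\end{equation}
The socle is spanned by $\alpha z$ and $\eta^r$. We write $P_i=\Lambda_ce_i$, and $S_i$ for its top.

By \cite[pp.~294--295]{erd}, $B$ is Morita equivalent either to $\Lambda_c=D(2\mathcal B)$ or to an algebra $D(2\mathcal A)$ with a parameter $c\in\{0,1\}$. This is the parameter in Theorem \ref{main}. The two algebras with the same $d$ and $c$ are derived equivalent \cite[Prop.~3.1]{holm}. So $B$ is derived equivalent to $\Lambda_c$.

\subsection{Ordinary characters}

Let $\zeta\in K$ be a primitive $2r$-th root of unity, and put
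\begin{equation}\label{pd}
p_d(t)=\prod_{j=1}^{r-1}(t-\zeta^j-\zeta^{-j})\in W[t].
\end{equation}
This is the polynomial of \cite{bls}. Its roots are non-units, so $p_d(t)\equiv t^{r-1}$ modulo $2$. The substitution $j\mapsto r-j$ negates the roots, so $p_d(-t)=-p_d(t)$.

We need the following facts from \cite{brauer} and \cite[pp.~294--295]{erd}; see also \cite{gendec}. The block $B$ has four irreducible characters $\chi_1,\dots,\chi_4$ of height $0$, and $r-1$ irreducible characters $\chi_{5,j}$ of height $1$. The rows of the decomposition matrix are $(1,0)$ for $\chi_1,\chi_2$ and $(1,1)$ for $\chi_3,\chi_4$, and the $\chi_{5,j}$ all have the same row. For $\delta\in D$ of order $2r$, there is a block $b$ of $C_G(\delta)$ with $b^G=B$, with defect group $\langle\delta\rangle$, and with a unique irreducible Brauer character $\varphi$. After renumbering the $\chi_{5,j}$, the generalized decomposition numbers $d_\chi=d^{\,\delta}_{\chi\varphi}$ are
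\[d_{\chi_i}=\pm1\quad(1\le i\le4),\qquad d_{\chi_{5,j}}=\zeta^j+\zeta^{-j}.\]

\begin{lemma}\label{central}
There are $t\in Z(\hat B)$ and $u,u'\in W^\times$ such that the central characters of $\chi_1,\chi_2,\chi_3,\chi_4,\chi_{5,j}$ take the following values at $t$:
\[2u',\quad -2u',\quad 2u,\quad -2u,\quad \zeta^j+\zeta^{-j}.\]
\end{lemma}

\begin{proof}
The column $(d_\chi)$ is orthogonal to the columns of the decomposition matrix, and $\sum_jd_{\chi_{5,j}}=0$. Hence $d_{\chi_1}=-d_{\chi_2}$ and $d_{\chi_3}=-d_{\chi_4}$. Let $\hat b\in WC_G(\delta)$ be the block idempotent of $b$, and let $t$ be the $\hat B$-component of $\mathrm{Tr}_{C_G(\delta)}^G(\delta\hat b)$. Since $\chi(\delta\hat b)=d_\chi\varphi(1)$, the central character of $\chi$ sends $t$ to
\[\frac{[G:C_G(\delta)]\,\varphi(1)}{\chi(1)}\;d_\chi .\]
As $\varphi$ has height $0$, the fraction has $2$-adic valuation $1-\mathrm{height}(\chi)$. Characters with equal rows have equal degrees. It remains to multiply $t$ by a unit of $W$.
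\end{proof}

\section{Orders derived equivalent to the block}\label{s:orders}

\begin{dfn}
A \emph{model} of $B$ is an order $A$, together with a derived equivalence between $\hat B$ and $A$ and an identification of $\bar A$ with $\Lambda_0$ or $\Lambda_1$.
\end{dfn}

By (D1) there is a model with $\bar A=\Lambda_c$, where $c$ is the parameter of $B$. In any model we lift $e_0,e_1$ to orthogonal idempotents, which keep their names.

\begin{lemma}\label{transfer}
Let $A$ be a model. Then $K\otimes A$ is semisimple, and its irreducible characters can be labelled $\psi_1,\dots,\psi_4,\psi_{5,j}$ so that the following hold.
\begin{enumerate}
\item[(a)] The pair $(\psi(e_0),\psi(e_1))$ is $(1,0)$ for $\psi_1,\psi_2$, it is $(1,1)$ for $\psi_3,\psi_4$, and it is $(0,1)$ for each $\psi_{5,j}$.
\item[(b)] Some $t\in Z(A)$ has central character values as in Lemma $\ref{central}$.
\item[(c)] The order $A$ has a symmetrizing form $\tau=\sum\tau_\psi\psi$ with $\tau_{\psi_1}=\tau_{\psi_2}$ and $\tau_{\psi_3}=\tau_{\psi_4}$.
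\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=\End(T)^{\mathrm{op}}$ for a tilting complex $T$ over $\hat B$. Over $K$, the equivalence sends the simple module of $\chi$ to a shift of a simple module, with character $\psi_\chi$ say. For $f\in A$, let $\tr(f)\in\hat B/[\hat B,\hat B]$ be the alternating sum of the Hattori--Stallings traces of $f$ on the terms of $T$. The Lefschetz formula gives
\[\chi(\tr f)=\epsilon_\chi\psi_\chi(f),\qquad\epsilon_\chi=\pm1.\]
Each $\tr(e_i)$ is an integral combination of classes of idempotents. So characters with equal rows have the same sign $\epsilon_\chi$ and the same pair $(\psi_\chi(e_0),\psi_\chi(e_1))$, which is non-zero and non-negative. Write $(x_i,y_i)$ for the pairs of $\chi_1,\chi_3,\chi_{5,j}$, with $i=1,3,5$. The dimensions in \eqref{bases} give
\begin{gather*}
2x_1^2+2x_3^2+(r-1)x_5^2=4,\qquad 2y_1^2+2y_3^2+(r-1)y_5^2=r+1,\\
2x_1y_1+2x_3y_3+(r-1)x_5y_5=2.
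\end{gather*}
Thus $x_5$ is even. If $x_5\ne0$, then $r=2$ and $x_1=x_3=0$, so $y_1,y_3\ge1$, contradicting the second equation. Hence $x_5=0$, $x_1=x_3=1$, $y_1+y_3=1$ and $y_5=1$. This gives (a), after possibly interchanging the two pairs of characters.

The action of $t$ on $T$ gives (b). For (c), let $\tau_G=\sum\chi(1)|G|^{-1}\chi$ be the standard symmetrizing form of $\hat B$, and put $\tau=\tau_G\circ\tr$. The form $\tau(fg)$ is a perfect pairing on the complex $\Hom^\bullet(T,T)$ of free $W$-modules. The cohomology $A$ of this complex is free, so the induced pairing on $A$ is perfect. The coefficients of $\tau$ are $\epsilon_\chi\chi(1)/|G|$.
\end{proof}

\begin{thm}\label{quotients}
Let $A$ be a model with $\bar A=\Lambda_c$. Then $c=0$, and
\[A/Ae_1A\cong W[\Z/2],\qquad A/Ae_0A\cong W[t]/(t\,p_d(t),\,2\,p_d(t)).\]
\end{thm}

\begin{proof}
Put $E=e_0Ae_0$ and $E'=e_1Ae_1$. By Lemma \ref{transfer}(a), the characters embed these local rings in $K^4$ and $K^{r+1}$, so both are commutative. Each $\psi$ is determined by $\psi(e_0)$, $\psi(e_1)$ and its central character at $t$. Hence $\psi_1,\dots,\psi_4$ and $\psi_{5,r/2}$ are Galois invariant, and so $W$-valued. Write $x_i=\psi_i(x)$ for $1\le i\le 4$, and let $E_{12}$ and $E_{34}$ be the images of $E$ under $(\psi_1,\psi_2)$ and $(\psi_3,\psi_4)$. The ring
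\[O=\{(x,y)\in W^2: x\equiv y \bmod 2\}\cong W[\Z/2]\]
is generated by $(1,-1)$ and contains every local subalgebra of $W^2$.

Choose lifts $\hat\beta\in e_1Ae_0$ and $\hat\gamma\in e_0Ae_1$, and put $\hat z=\hat\gamma\hat\beta$. Nakayama's lemma gives $e_1Ae_0=\hat\beta E$ and $e_0Ae_1=E\hat\gamma$. Thus
\[A/Ae_1A=E/E\hat z,\qquad A/Ae_0A=E'/\hat\beta E\hat\gamma.\]

\medskip\noindent\textit{Claim $1$.} We have $E'=W[t]/((t^2-4u^2)p_d(t))$ and $\bar t\beta=0$.

\smallskip
Write $te_1$ as a polynomial in a lift $y\in E'$ of $\eta$. The characters $\psi_3$ and $\psi_{5,r/2}$ take even values at $y$, and take the values $2u$ and $0$ at $te_1$. So the constant coefficient of the polynomial is even and the linear coefficient is a unit. Hence $\bar te_1$ is $\eta$ times a unit. Therefore $te_1$ generates $E'$, and $\bar t\beta=0$.

\medskip\noindent\textit{Claim $2$.} We have $E_{34}=O$ and $E/E\hat z=E_{12}=O$.

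\smallskip
The right $E$-module $\hat\beta E=e_1Ae_0$ involves exactly $\psi_3$ and $\psi_4$, so it is isomorphic to $E_{34}$. By Claim 1, $t$ acts on it as zero modulo $2$. Hence $(u,-u)\in E_{34}$, and $E_{34}=O$.

Since $\hat z_1=\hat z_2=0$, the ring $E/E\hat z$ maps onto $E_{12}$. The former is generated over $W$ by two elements and the latter is free of rank two, so they are equal. From $\beta\bar t=0$ and \eqref{bases} we get $\bar te_0\in z\bar E$. Hence $(u',-u')\in E_{12}$, and $E_{12}=O$.

\medskip\noindent\textit{Claim $3$.} We have $\hat\beta E\hat\gamma=p_d(t)\,(2,t)$, and $E\hat z=0\times0\times\nu O$ for some $\nu\in W$.

\smallskip
The element $\hat\beta\hat\gamma$ lies in $2E'$ and is killed by every $\psi_{5,j}$. So $\hat\beta\hat\gamma=2p_d(t)x$ for some $x\in E'$. Identify the elements of $E'$ killed by all $\psi_{5,j}$ with their images under $(\psi_3,\psi_4)$. The image of the whole ring $E'$ is $O'=W+2O$, with maximal ideal $(2,t)=2O$. Since $\psi_i(\hat\beta a\hat\gamma)=a_i\,\psi_i(\hat\beta\hat\gamma)$ for $a\in E$, Claim 2 gives
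\[\hat\beta E\hat\gamma=2p_d(t)\,xO.\]
If $x$ were not a unit, then $xO\subseteq2O\subseteq O'$, so $\hat\beta E\hat\gamma\subseteq2E'$. This contradicts $\beta\alpha\gamma\ne0$. Hence $x$ is a unit and $\hat\beta E\hat\gamma=p_d(t)\cdot2O=p_d(t)(2,t)$. Finally, with $\nu=2p_d(2u)$,
\[(\hat z_3,\hat z_4)=(\psi_3,\psi_4)(\hat\beta\hat\gamma)=\nu\,(x_3,-x_4)\in\nu O^\times.\]

\medskip
The claims give the two quotients. It remains to show $c=0$. Choose $a\in E$ with $(a_1,a_2)=(1,-1)$. The form $\bar\tau$ does not vanish on the ideal $k\alpha z$, so $\tau(E\hat z)=W$. We may therefore alter $a$ by an element of $E\hat z$ so that $\tau(a)=0$. Lemma \ref{transfer}(c) now gives $a_4=-a_3$. Thus $a^2-1$ lies in $E\hat z$ and has equal last coordinates. By Claim 3 it is a $W$-multiple of the generator $s=(0,0,\nu,\nu)$ of $E\hat z$.

On the other hand, $a$ generates the algebra $E/E\hat z$, so $\bar a\in1+\kappa\alpha+z\bar E$ with $\kappa\in k^\times$. Hence $\bar a^2-1=\kappa^2c\,\alpha z$. As $\bar s$ generates $z\bar E$, we have $k\bar s\cap k\alpha z=0$. So $c=0$.
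\end{proof}

\section{Stable endomorphism rings}\label{s:stable}

Put $\Lambda=\Lambda_0$. A \emph{stable brick} is an indecomposable module with stable endomorphism ring $k$. For a path $q$, let $M(q)$ be the corresponding uniserial module, and put $Y=M(\eta^{r-1})=\Lambda/\Lambda e_0\Lambda$. From \eqref{bases},
\[\Omega Y\cong M(\beta\alpha),\qquad\Omega^2Y\cong M(\alpha\gamma),\qquad\Omega^3Y\cong Y.\]

\begin{prop}\label{bricks}
The $\Omega$-orbit of any stable brick for $\Lambda$ contains $S_1$, or $Y$, or a module in the stable Auslander--Reiten component of $S_0$.
\end{prop}

\subsection{Turns and rays}

Arrange the arrows in two cycles, $\alpha\mapsto\beta\mapsto\gamma\mapsto\alpha$ and $\eta\mapsto\eta$, and write $h+1$ for the arrow following $h$. Let $\bar h$ be the other arrow with the same starting vertex as $h$. (On arrows, the bar always has this meaning.) Put $L_\eta=r$, and $L_h=3$ for $h\ne\eta$. Let $\pi_h$ be the path of length $L_h$ that begins with $h$ and follows its cycle. Then $\pi_h=\pi_{\bar h}$ spans the socle of an indecomposable projective module.

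The diagram of a non-simple string or band module is a zigzag of directed paths, called \emph{legs} (see Section \ref{s:background}). Their sources are the \emph{peaks}, their sinks are the \emph{deeps}, and both are called \emph{nodes}. For a string module, or a band module of multiplicity one, the peaks form a basis of the top and the deeps form a basis of the socle.

Let $x$ be a node, and let $h$ be an arrow starting at the vertex of $x$. The \emph{$h$-leg} of $x$ is the leg at $x$ that is an initial part of $\pi_h$ if $x$ is a peak, or a terminal part of $\pi_h$ if $x$ is a deep. Let $\ell$ be its length. If there is no such leg, put $\ell=0$ and call $x$ an \emph{$h$-end}. The \emph{$h$-turn} of $x$ is
\[\theta(x,h)=\begin{cases}\ell&\text{if $x$ is a peak,}\\ L_h-\ell&\text{if $x$ is a deep.}\end{cases}\]
If $\theta=\theta(x,h)$ is neither $0$ nor $L_h$, then the $h$-leg leads to a node $x'$ with
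\begin{equation}\label{reverse}
\theta(x',h+\theta)=L_h-\theta.
\end{equation}
The diagram continues from $x'$ in the direction $\overline{h+\theta}$:
\[\begin{array}{c|ccc}
h&\alpha&\beta&\gamma\\ \hline
\theta=1&\alpha&\eta&\beta\\
\theta=2&\eta&\beta&\alpha
\end{array}
\qquad\text{and}\quad\overline{\eta+\theta}=\gamma\ \text{ for all }\theta.\]
The \emph{$h$-ray} $\rho(x,h)$ is the sequence of turns met in this way. Thus $\rho(x,h)=(\theta,\rho(x',\overline{h+\theta}))$, and $\rho(x,h)=(\theta)$ if $x$ is an $h$-end. Rays of strings are finite and rays of bands are infinite. We order $h$-rays lexicographically.

A finite $h$-ray $\rho\ne(L_h)$ has an immediate successor $\rho^+$, given by
\begin{enumerate}
\item[(R1)] $(\dots,0)^+=(\dots,1,0)$;
\item[(R2)] $(\dots,\theta,L')^+=(\dots,\theta+1,0)$ if $\theta<L-1$;
\item[(R3)] $(\dots,L-1,L')^+=(\dots,L)$.
\end{enumerate}
Here $L$ and $L'$ are the largest turns possible in the positions concerned. For infinite $\rho$, put $\rho^+=\rho$. In all cases $\rho'>\rho$ implies $\rho'\ge\rho^+$.

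Let $x$ and $y$ be nodes at the same vertex, possibly of different modules. Say that $x$ \emph{dominates} $y$ if $\rho(x,h)\ge\rho(y,h)$ for both arrows $h$ starting there, where equality is allowed only for finite rays. The next lemma restates the usual descriptions of graph maps and syzygies. It is checked in Section \ref{s:background}.

\begin{lemma}\label{standard}
Let $M$ and $N$ be non-simple string modules or band modules of multiplicity one.
\begin{enumerate}
\item[(a)] Suppose that a node $x$ of $M$ dominates a node $y$ of $N$, and that both are peaks $($resp.\ deeps$)$. Then some homomorphism $M\to N$ induces a map on tops $($resp.\ socles$)$ in which the image of $x$ involves $y$.
\item[(b)] If $\Omega M$ is not simple, its diagram arises from that of $M$ by interchanging peaks and deeps, keeping the turns, and changing each end by {\rm(R1)}, {\rm(R2)} or {\rm(R3)}. These rules respectively append a node, replace the end node, and delete it. Every node $y$ that is not a deep end gives a node $y'$ of $\Omega M$ with $\rho(y',h)=\rho(y,h)^+$.
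\end{enumerate}
\end{lemma}

\subsection{The non-crossing condition}

\begin{lemma}\label{noncrossing}
Let $M$ be a stable brick such that neither $M$ nor $\Omega M$ is simple.
\begin{enumerate}
\item[(a)] Every endomorphism of $M$ is scalar on the top and on the socle. Every map $M\to\Omega M$ is zero on the top and on the socle.
\item[(b)] $M$ is a string module or a band module of multiplicity one, and no node of $M$ dominates another.
\item[(c)] Every $\eta$-leg of $M$ has length $1$ or $r-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A map between non-projective indecomposable modules that factors through a projective module is zero on tops and socles. This gives the first statement. By Auslander--Reiten duality \cite{ars}, $\underline{\Hom}(M,\Omega M)$ is dual to $\underline{\End}(M)=k$, so it is spanned by the class of the almost split sequence ending in $M$. The composite of this class with any map $S\to M$ or $\Omega M\to S$, with $S$ simple, is stably zero and hence zero. This gives the second statement.

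(b) For a band of higher multiplicity, the nilpotent part of the Jordan block is an endomorphism contradicting (a). Now suppose that $x$ dominates $y\ne x$. If both are peaks or both are deeps, Lemma \ref{standard}(a) contradicts (a). Otherwise both inequalities are strict, since a finite ray determines by parity whether it starts at a peak or at a deep. So $y$ is not a deep end, and $x$ dominates the node $y'$ of $\Omega M$. As $x$ and $y'$ are of the same kind, Lemma \ref{standard}(a) again contradicts (a).

(c) The element $\eta$ is central and nilpotent, so its action on $M$ factors through a projective module $P$. Suppose a peak $x$ has an $\eta$-leg of length $j$ with $2\le j\le r-2$. The image of $x$ in $e_1P$ is killed by $\eta^{r-1}$, so it lies in $\eta^2P+\beta P$ by \eqref{bases}. Hence $\eta x\in\eta^2M+\beta M$. But this space is spanned by basis vectors of the diagram other than $\eta x$.
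\end{proof}

\subsection{Proof of Proposition \ref{bricks}}

Let $M$ be a stable brick. We may assume that its $\Omega$-orbit contains no simple module. Then Lemma \ref{noncrossing} applies to every $\Omega^nM$.

\medskip\noindent\textit{Bands.} Suppose $M$ is a band module, and let $\mu_h$ be its least $h$-ray. We claim that if $\mu_h$ begins with $1$, then $\mu_h=(1,\mu_g)$, where $g=\overline{h+1}$. Indeed, write $\mu_h=(1,\rho(x,g))$, so that $\theta(x,\bar g)=L_h-1$ by \eqref{reverse}. Suppose $\rho(y,g)<\rho(x,g)$. As $x$ does not dominate $y$, we have $\rho(y,\bar g)\ge\rho(x,\bar g)$, and so $\theta(y,\bar g)=L_h-1$ too. The other node on the $\bar g$-leg of $y$ then has $h$-ray $(1,\rho(y,g))<\mu_h$, a contradiction.

If some $\alpha$-turn is $1$, the claim gives $\mu_\alpha=(1,1,\dots)$. Otherwise, by \eqref{reverse}, every node at $0$ has $\alpha$-turn $2$ and $\beta$-turn $1$. Such a node exists, and its $\alpha$-leg leads to a node with $\gamma$-turn $1$. By Lemma \ref{noncrossing}(c), one of the two nodes on the next leg has $\eta$-turn $1$. So $\mu_\beta$, $\mu_\eta$ and $\mu_\gamma$ all begin with $1$, and the claim gives $\mu_\beta=(1,1,\dots)$.

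Thus all turns in one direction around the band are $1$. Let $(h_j)$ be the cyclic sequence $(\alpha)$ or $(\beta,\eta,\gamma)$, according to the case, and write $\pi_{h_j}=h_j^*h_j$. Let $P$ be projective with one generator $x_j$ at the starting vertex of each $h_j$. For a suitable $\lambda\in k^\times$, the module $M$ is the cokernel of
\[\phi\colon P\to P,\qquad\phi(x_j)=h_{j-1}x_{j-1}+\lambda h_j^*x_{j+1}.\]
The relations of $\Lambda$ give $\phi^2(x_j)=2\lambda\pi_{h_j}x_j=0$. Also $\dim M$ is $3$ or $r+6$, which is half of $\dim P$. Hence $\ker\phi=\mathrm{im}\,\phi$ and $\Omega M\cong M$. This contradicts Lemma \ref{noncrossing}(a).

\medskip\noindent\textit{Strings.} Give a peak $h$-end the \emph{label} $h$, and a deep $h$-end the label $\bar h$. Each of (R1)--(R3) changes the label $a$ of an end into $\overline{a+1}$. So $\Omega$ fixes the label $\alpha$ and permutes the others as $\beta\mapsto\eta\mapsto\gamma\mapsto\beta$. By Lemma \ref{noncrossing}(b), the $h$-rays and the $\bar h$-rays order the nodes at a vertex strictly and oppositely. Therefore:
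\begin{equation}\label{extreme}
\text{an end with label $a$ has the least $a$-ray and the greatest $\bar a$-ray.}
\end{equation}
In particular, the two ends have different labels. Call an end \emph{outer} if its label is not $\alpha$. At least one end is outer. Call a leg \emph{full} if it has length $L_h-1$ for its cycle.

\smallskip\noindent\textit{Case $1$: in some $\Omega^nM$, the leg at an outer end is not full.}
If this end is a deep, (R2) applies to it. If it is a peak, it was produced by (R2). So there are consecutive modules $N$ and $\Omega N$ in the orbit in which a ray towards this end finishes with $(\theta,L')$ and $(\theta+1,0)$ respectively. Say that $\theta$ is an $h$-turn. By Lemma \ref{noncrossing}(c) the turns along $\eta$-legs are odd, so $h\ne\eta$ and $\theta=1$. The label in $N$ is $h+1\ne\alpha$, so $h$ is $\alpha$ or $\beta$.

If $h=\alpha$, the end $x$ of $N$ has label $\beta$ and $\beta$-turn $2$. By \eqref{extreme}, all $\beta$-turns of $N$ are at least $2$, so $\rho(x,\beta)=(2,\dots,2,3)$. If $h=\beta$, the end $x$ of $\Omega N$ has label $\beta$ and $\alpha$-turn $1$. By \eqref{extreme}, all $\alpha$-turns of $\Omega N$ are at most $1$, so $\rho(x,\alpha)=(1,\dots,1,0)$.

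In either case the string has an even number of legs, alternately $\alpha$ and $\gamma\beta$. It arises from $S_0$ by repeatedly adding a hook, or repeatedly adding a cohook. So it lies in the component of $S_0$.

\smallskip\noindent\textit{Case $2$: in every $\Omega^nM$, the leg at each outer end is full.}
Let $x$ be an outer end of $M$, with label $a$. The duality that interchanges $\beta$ and $\gamma$ swaps peaks and deeps, and preserves both this case and the orbit of $Y$. So we may assume that $x$ is a deep. Only (R3) ever applies to this end. Hence each application of $\Omega$ deletes a node there, and two of every three deleted nodes lie at the vertex $1$.

This can continue forever only if the other end creates nodes at $1$. An end with label $\alpha$ creates none, and neither does an outer deep end. So the other end is an outer peak, where $\Omega$ only appends nodes. Every leg of $M$ is thus eventually deleted by (R3). This shows that $\rho(x,a)=(1,\dots,1,0)$, with an odd number of ones. If there were at least three, the third node after $x$ would have a smaller $a$-ray, contradicting \eqref{extreme}. So $M$ consists of one full leg with outer ends. It is $M(\eta^{r-1})$, $M(\beta\alpha)$ or $M(\alpha\gamma)$, and lies in the orbit of $Y$. \qed

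\section{Universal deformation rings}\label{s:udr}

By Theorem \ref{quotients}, every model of $B$ has reduction $\Lambda$.

\subsection{The modules $S_0$, $S_1$ and $Y$}

\begin{prop}\label{three}
For every model $A$,
\[R(A,S_0)\cong W[\Z/2],\qquad R(A,S_1)\cong W[[t]]/(t\,p_d(t),2\,p_d(t)),\qquad R(A,Y)\cong k.\]
\end{prop}

\begin{proof}
A lift of the one-dimensional module $S_i$ over $R$ is the same as a homomorphism $A/Ae_{1-i}A\to R$. Theorem \ref{quotients} gives the first two rings.

Put $\Gamma=A/Ae_0A$, so that $Y=\bar\Gamma$. A lift $M$ of $Y$ over $R$ is cyclic and killed by $e_0$, so it is a quotient of $R\otimes\Gamma$. As a $W$-module, $\Gamma\cong W^{r-1}\oplus k$. Since $M$ is free of rank $r$, we get $M\cong R\otimes\Gamma$ and $2R=0$. Conversely, if $2R=0$, then $R\otimes\Gamma$ is a lift. Hence $k$ represents $\Def_A(Y,-)$.
\end{proof}

\subsection{The component of $S_0$}

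\begin{lemma}\label{mutation}
Let $M$ be $M(\beta)$ or $M(\gamma)$. There is a tilting complex $T$ over $\Lambda$ with $\End(T)^{\mathrm{op}}\cong\Lambda$ and $\mathrm{RHom}(T,M)\cong S_0$.
\end{lemma}

\begin{proof}
By the duality above it suffices to treat $M(\beta)$. Write maps between projective modules as right multiplications. Let $C$ be the complex $P_1\xrightarrow{\beta}P_0$ in degrees $-1$ and $0$, and put $T=P_0\oplus C$. This is a tilting complex, because $e_1\Lambda e_0=\beta\Lambda e_0$ and right multiplication by $\beta$ is injective on $e_0\Lambda e_1$.

Send $\alpha$ to $\alpha\colon P_0\to P_0$. Send $\beta$ to the map $C\to P_0$ given by $z$, send $\gamma$ to the inclusion $P_0\to C$, and send $\eta$ to $(\eta,0)\colon C\to C$. The null-homotopic endomorphisms of $C$ are spanned by $(0,z)$ and $(\eta^r,\alpha z)$. So the relations of $\Lambda$ hold, and $\alpha z$ and $\eta^r$ have non-zero images. We obtain an injection $\Lambda\to\End(T)^{\mathrm{op}}$. Since $T$ has class $2[P_0]-[P_1]$, the target has dimension $16-8+(r+1)=\dim\Lambda$. So the injection is bijective.

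Finally, $\Hom(P_0,M(\beta))=k$ and $\Hom^\bullet(C,M(\beta))$ is acyclic.
\end{proof}

\begin{prop}\label{component}
Let $A$ be a model and let $M$ lie in the stable Auslander--Reiten component of $S_0$. Then $M$ is a stable brick and $R(A,M)\cong W[\Z/2]$.
\end{prop}

\begin{proof}
Call $M$ \emph{good} if some derived equivalence from $A$ to a model $A'$ induces a stable equivalence taking $M$ to $S_0$. By Propositions \ref{invariance} and \ref{three}, it suffices to show that all modules in the component are good. Since $S_0$ is good, we need only show that a neighbour $M'$ of a good module $M$ is good.

Choose $A'$ for $M$. The almost split sequence
\[0\to\Omega S_0\to P_0\oplus M(\beta)\oplus M(\gamma)\to\Omega^{-1}S_0\to0\]
shows that $M'$ is taken to $\Omega^{\pm1}M(\beta)$ or $\Omega^{\pm1}M(\gamma)$. Shift the equivalence to remove $\Omega^{\pm1}$. Then lift the complex of Lemma \ref{mutation} to $A'$ by (D1). This gives a further model, in which $M'$ becomes $S_0$.
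\end{proof}

\subsection{Proof of Theorem \ref{main}}

Choose a model $A$ with $\bar A=\Lambda_c$, where $c$ is the parameter of $B$. Theorem \ref{quotients} gives $c=0$. The stable equivalence from $B$ to $\Lambda$ preserves stable endomorphism rings, $\Omega$ and the stable Auslander--Reiten quiver. By Proposition \ref{invariance} it also preserves deformation rings. So we may replace $V_0$ by a stable brick $M$ for $\Lambda$.

By Proposition \ref{bricks}, some $\Omega^nM$ lies in the component of $S_0$, or is $S_1$, or is $Y$. Propositions \ref{three} and \ref{component} give the rings in (i), (ii) and (iii) respectively. These rings are pairwise non-isomorphic, so the cases exclude one another. All three occur, because $S_0$, $S_1$ and $\Omega Y=M(\beta\alpha)$ have endomorphism ring $k$.

Both ends of $\Omega S_i$ are peaks, so by (R1) the number of nodes grows under $\Omega$. Thus neither $S_i$ is periodic, and periodicity is constant on components. The module $Y$ has period $3$, and its orbit is the boundary of its component (Section \ref{s:background}). By Proposition \ref{component}, a component containing a module of type (i) consists of such modules. Hence stable bricks of different types lie in different components. Types (ii) and (iii) each form a single $\Omega$-orbit, so the assertions about $\mathfrak C$ follow.

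The rings $k$ and $W[\Z/2]$ are quotients of $WD$. The subring $W[\delta+\delta^{-1}]$ of $WD$ is isomorphic to $W[t]/((t^2-4)p_d(t))$, which maps onto the ring in (ii). That ring has Krull dimension $1$, and its maximal ideal $(2,t)$ kills the non-zero element $p_d(t)$. So it is not Cohen--Macaulay, and hence not a complete intersection. \qed

\section{Background: String and band modules for $\Lambda$}\label{s:background}

\subsection{Diagrams and components}

The algebra $\Lambda/\mathrm{soc}\,\Lambda$ is a string algebra. So the non-projective indecomposable $\Lambda$-modules are the string and band modules of \cite{br}. A diagram is a line (for a string) or a cycle that is not a proper power (for a band), with edges labelled by arrows. Its legs are proper subpaths of the $\pi_h$, and two legs that meet at a node do so through different arrows. For a string, the points form a basis and the arrows act along the edges. For a band of multiplicity $m$, each point carries $k^m$, and one edge acts by an invertible Jordan block.

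A \emph{hook} at an end of a string consists of one arrow pointing into the string, followed by a maximal path pointing away from it. A \emph{cohook} is the dual notion. Adding either gives an irreducible map \cite{br}. The almost split sequence ending in $Y=P_1/\Lambda\gamma$ has indecomposable middle term \cite{br}. Periodic modules lie in tubes \cite{erd}, so the three modules in the orbit of $Y$ form the boundary of a $3$-tube.

\subsection{Homomorphisms}

We check Lemma \ref{standard}(a). Walk from $x$ and $y$ in both directions for as long as the two diagrams agree. The common part $C$ is finite. Where the turns first differ, $M$ has the longer leg if we are at peaks, and the shorter leg if we are at deeps. So at each extremity of $C$, the diagram of $M$ stops or continues with an arrow leaving $C$, and the diagram of $N$ stops or continues with an arrow entering $C$.

Matching the two copies of $C$ therefore defines a homomorphism, the graph map of \cite{cb,krause}. If $C$ winds around a band, each basis vector is sent to the sum of its matches, with non-zero coefficients. The pair $(x,y)$ is matched only once, since otherwise $C$ would be periodic and infinite. So the image of $x$ involves $y$.

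\subsection{Syzygies}

We check Lemma \ref{standard}(b). The projective cover of $M$ has one summand $\Lambda\hat x$ for each peak $x$, and the socles of these summands are the deeps of $\Omega M$. Suppose two legs $q_1,q_2$ run from peaks $x_1,x_2$ to a common deep. Up to a scalar on one term, $q_1\hat x_1-q_2\hat x_2$ is then a peak of $\Omega M$. Its legs are the complements of $q_1$ and $q_2$ in the corresponding paths $\pi_h$. Complementing a leg while exchanging peak and deep keeps the turns.

If a peak $x$ is an $h$-end, the kernel acquires the new peak $h\hat x$. This is (R1). If a leg of length $\theta$ runs from a peak $x$ to a deep end, let $q$ be its extension by one arrow. Then $q\hat x$ lies in the kernel. It is a peak if $\theta+1<L$, which is (R2). It lies in the socle if $\theta+1=L$, which is (R3).

\end{document}
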